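# In-situ Adaptive Encoding at the Known-Channel Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a quantum memory can learn its own noise while storing data, and then last as long as the best code designed with full knowledge of that noise. In our model each qubit suffers an unknown channel with probability $p$ per cycle, and control is error-free. For dephasing about unknown axes, and for generic channels whether unital or not, our controller attains the optimal logical error rate up to a factor $1+o(1)$ as $p\to0$. For all other unital channels it attains the optimal power of $p$. On 15 dephasing qubits this raises the lifetime from the order $p^{-4}$ reported by Florjanczyk and Brun to $(1-o(1))p^{-8}/6435$. The controller re-encodes the data and carries a probe qubit in the same block, which measures the noise axes with Heisenberg scaling. We also prove that, on an odd number of dephasing qubits, purely classical feedback falls short by at least one power of $p$.

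## I. Introduction

Quantum error correction has grown from a proof of principle into a design problem: given a device, find the encoding that preserves its information longest. The answer depends on the noise, which must be learned from the device. A memory that already holds data has only its own lifetime in which to learn, and meanwhile the data sit in a code that is not yet the right one.

An $[[n,k,d]]$ stabilizer code stores $k$ qubits in $n$ and corrects arbitrary errors on $\lfloor(d-1)/2\rfloor$ of them [1]. It is *pure* if every nontrivial Pauli operator of weight below $d$ has a nonzero syndrome. More generally, a subspace with projector $P$ admits a recovery for a set of errors exactly when the Knill–Laflamme conditions $PK^\dagger K'P\propto P$ hold for all $K,K'$ in the set [2]. Knowing the errors can help greatly. The 15-qubit repetition code corrects seven flips about a known axis, although one flip about a perpendicular axis defeats it.

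Codes can be matched to known noise by direct optimization [3–5] or by exploiting a bias [6, 7]. Florjanczyk and Brun [8] matched a code to unknown noise by rotating an asymmetric code according to a Bayesian estimate formed from its syndromes. In their simulations the $[[15,1,7/3]]$ code reaches a lifetime of order $p^{-4}$ under dephasing with one unknown angle, and gains a constant factor under a rotated Pauli channel. They list re-encoding, general unital and non-unital channels, and qubit-dependent noise as possible extensions.

We take up these extensions and compare the adaptive memory with the best encoder and recovery on the same qubits, chosen with knowledge of the noise. Theorem 1 shows that the memory can match this benchmark. Theorem 2 shows that re-encoding alone does not suffice for a controller of the kind used in [8]. Our construction needs two auxiliary codes.

**Definition 1 (Admissible block).** The pair $(n,k)$ is *admissible* if

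1. there is a pure $[[n',k',5]]$ code with $n'\le n$ and $k'\ge k$, and
2. there is a binary linear $[n,k+1]$ code of distance at least $2s+1$, where $\sum_{j\le 2s}\binom nj>2^{n-k}$.

Every $(n,1)$ with $n\ge14$ is admissible. For the first condition, use the pure $[[11,1,5]]$ code [9]. For the second, take $s=\lceil n/4\rceil$ and the generators $1^{s+1}0^{s+1}1^s$ and $0^{s+1}1^{s+1}1^s$, padded with zeros. They fit because $3s+2\le n$.

Our test cases are the block sizes of [8], $(15,1)$ and $(31,6)$. The latter is admissible through the pure $[[31,11,5]]$ BCH code [10] and a subcode of the classical $[31,11,11]$ BCH code [11], since $\binom{31}{10}>2^{25}$. For any fixed $k$, all large $n$ are admissible, through longer BCH codes and repeated simplex codes, whose relative distance exceeds $1/2$.

## II. Quantum channels

In each cycle, qubit $i$ independently undergoes

$$\Lambda_i=(1-p)\,\mathrm{id}+p\,\mathcal N_i , \tag{1}$$

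where $\mathcal N_i\neq\mathrm{id}$ is a fixed, unknown channel. We say that the qubit is *hit* when the second term acts. Both static noise models of [8] have this form.

All asymptotic statements refer to $p\to0$, and we write $L=\lceil\ln(1/p)\rceil$. Implied constants may depend on $n$, $k$ and the $\mathcal N_i$, but the controller never uses them. It is given $p$. An overestimate by a constant factor is enough, since that factor can be absorbed into $\mathcal N_i$.

A positive semidefinite $4\times4$ matrix $H$ defines the completely positive map

$$\mathcal M_H(\rho)=\sum_{\mu,\nu=0}^3H_{\mu\nu}\,\sigma_\mu\rho\,\sigma_\nu ,\qquad(\sigma_0,\dots,\sigma_3)=(I,X,Y,Z). \tag{2}$$

The *process matrix* $\chi_i$, defined by $\Lambda_i=\mathcal M_{\chi_i}$, is a density matrix. If $H\preceq H'$, then $\mathcal M_{H'}-\mathcal M_H$ is completely positive.

**Definition 2 (Noise type).** Let $V_i$ be the span of $I$ and the Kraus operators of $\mathcal N_i$. The noise is *axial*, *planar* or *full* if $V_i$ is spanned by $I$ and the operators $a\cdot\vec\sigma$, with $a$ ranging over a line, a plane or all of $\mathbb R^3$, respectively.

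Every unital qubit channel is a mixture of unitaries [12]. Each unitary is a phase times $\cos\alpha+i\sin\alpha\,(a\cdot\vec\sigma)$, so every nontrivial unital channel has one of these types. A generic channel, unital or not, is full.

Let $\Pi_i$ project onto the line, plane or space in Definition 2. The sum of the process matrices of $\mathrm{id}$ and $\mathcal N_i$ is positive definite on the range of $\mathrm{diag}(1,\Pi_i)$ and vanishes on its complement. Hence, for some $b_i>0$ and all $p\le1/4$,

$$b_i\,\mathrm{diag}(1,p\Pi_i)\preceq\chi_i\preceq2\,\mathrm{diag}(1,p\Pi_i). \tag{3}$$

Learning noise from syndromes is a developed subject [13–15]. Recent work adapts codes by reinforcement learning [16], and Gong and Hu [17] prove convergence and regret bounds for the detector-event rate under syndrome-driven calibration. Cheng and Li [18] consider a fixed encoder and an arbitrary unknown $n$-qubit channel. They show that approaching the optimal fidelity within an additive $\Delta$ takes $\Theta(4^n/\Delta^2)$ channel uses. At $\Delta$ equal to the logical error rate, this far exceeds the lifetime. We need a relative guarantee within the lifetime, and obtain it from the structure of Eq. (1).

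## III. Control scheme

Between noise steps the controller may apply any error-free operation, using fresh ancillas and measurements. Only the $n$ noisy qubits and a classical record survive to the next cycle. Control is error-free in [8] as well. The additional freedom here is to change the code.

A *code* $\mathcal C=(\mathcal E,\mathcal R)$ consists of an encoding channel from $k$ to $n$ qubits and a recovery channel from $n$ to $k$. Let $\Phi$ be the maximally entangled state of the data with a reference. The *loss* under a completely positive map $\mathcal M$ is

$$\ell_{\mathcal C}(\mathcal M)=\operatorname{Tr}\big[(I-\Phi)\,(\mathrm{id}\otimes\mathcal R\mathcal M\mathcal E)(\Phi)\big]. \tag{4}$$

It is linear in $\mathcal M$ and nonnegative, and for a channel it is the entanglement infidelity.

For an operator $K$, write $\ell_{\mathcal C}(K)$ for the loss under $\rho\mapsto K\rho K^\dagger$. Its square root is a seminorm in $K$, and $\mathcal C$ *corrects* $K$ if it vanishes. If a code corrects a set containing $I$, the range of any nonzero Kraus operator of $\mathcal E$ satisfies the Knill–Laflamme conditions for that set. Indeed, $RKE\propto I$ for all Kraus operators $R$ of $\mathcal R$ and $E$ of $\mathcal E$, so $E^\dagger K^\dagger K'E\propto I$.

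Our benchmark is the optimal known-channel error rate

$$\epsilon^*=\min_{\mathcal C}\ \ell_{\mathcal C}(\Lambda),\qquad\Lambda=\Lambda_1\otimes\cdots\otimes\Lambda_n , \tag{5}$$

where the minimum includes nonadditive and approximate codes. The corresponding lifetime is $1/\epsilon^*$. Proofs of all lemmas are in the Appendix.

**Lemma 1 (Optimal error rate).** *Let $t$ be the largest integer such that one code corrects $\bigotimes_{i\in S}V_i$ for every set $S$ of at most $t$ qubits. Then $\sum_{j\le t}\binom nj\le2^{n-k}$, and $\epsilon^*=(C_*+o(1))p^{t+1}$ for some $C_*>0$. If $k=1$, $n$ is odd and each $\mathcal N_i$ is conjugation by some $a_i\cdot\vec\sigma$, then $t=(n-1)/2$ and $C_*=\binom n{t+1}$.*

The dephasing case is known [19]. For an admissible block, the lemma gives $t+1\le2s$.

**Theorem 1 (Known-channel lifetime without knowing the channel).** *Let $(n,k)$ be admissible. There is a controller, depending only on $n$, $k$ and $p$, with the following property. If $\mathcal N_1,\dots,\mathcal N_n$ have a common type, then for every $T$ the entanglement infidelity of the data after $T$ cycles is at most*

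$$\Gamma\,T\epsilon^*+O(\sqrt p\,L^6). \tag{6}$$

*Here $\Gamma=1+o(1)$ for axial or full noise, and $\Gamma=O(1)$ for planar noise.*

The controller holds the data from the first cycle and works in three stages.

- **(A)** It estimates each $\chi_i$ while a distance-5 code protects the data (Section V).
- **(B)** If the noise is axial, it refines the axes with a probe qubit (Section IV).
- **(C)** It optimizes a code against the resulting upper bounds $H_i\succeq\chi_i$ and uses that code from then on (Section VI).

Each cycle of stages A and B will be close in diamond norm to an *ideal cycle* that leaves the data untouched, provided the earlier estimates obey their stated bounds. We analyze the run in which ideal cycles replace real ones for as long as those bounds hold. By the triangle inequality, the real state always differs from the state of this run by at most the sum of the diamond distances.

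We call this sum, plus the probability that an estimate fails in the ideal run, the *cost* of calibration. Up to this cost, the data are intact and uncorrelated with the estimates.

## IV. Single-axis estimation

We begin with axial noise, which needs the greatest precision. A misalignment $\delta$ can cause logical errors at rate $p\delta^2$, so we need $p\delta^2\ll p^{t+1}$. Counting errors for $T$ cycles gives $\delta^2\sim1/(pT)$, which reaches this target only after the lifetime has passed.

Dropping the qubit index, write the Kraus operators of $\Lambda_i$ as $\alpha_\mu I+\beta_\mu\,a\cdot\vec\sigma$, with $a$ a unit vector. Trace preservation makes $\sum_\mu\beta_\mu\bar\alpha_\mu$ imaginary. Setting $c=\sum_\mu|\beta_\mu|^2$ and $ig=\sum_\mu\beta_\mu\bar\alpha_\mu$, we have

$$\chi=\begin{pmatrix}1-c&-ig\,a^T\\ ig\,a&c\,aa^T\end{pmatrix},\qquad c=\Theta(p),\quad c\le p,\quad|g|\le p. \tag{7}$$

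Pure dephasing has $c=p$ and $g=0$. Stage A will supply, for every qubit, estimates with

$$|\hat a-a|\le L\sqrt p,\qquad|\hat c-c|+|\hat g-g|=O(p/L). \tag{8}$$

### A. A probe qubit inside the code

Correcting a flip about a slightly wrong axis leaves a small rotation, and these rotations can add coherently. This effect is known in error-corrected metrology, where it is analyzed with noiseless ancillas [20, 21]. The general criterion for Heisenberg scaling is due to Zhou and Jiang [22]. We must produce the effect with noisy qubits that are also protecting data, and for both transverse components of every axis.

Suppose that $|\hat a_j-a_j|\le\delta\le L\sqrt p$ for all $j$. Rotate each qubit so that its estimated axis is the $x$ axis. In this frame write the true axis as $(a_x,a_y,a_z)$ and set $w=a_y+ia_z$, so that $|w|\le\delta$ and $a_x=\sqrt{1-|w|^2}$.

To examine qubit $i$, take the classical code of Definition 1. Permute its coordinates so that coordinate $i$ is not identically zero. Then choose a linear encoding $f(x,b)$, with $x\in\{0,1\}^k$ and $b\in\{0,1\}$, whose $i$th bit equals $b$. The string $x$ labels the data and $b$ labels the probe. A *probe cycle* has three steps.

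1. Draw a uniform $r\in\{0,1\}^n$ with $r_i=0$, and encode $|x,b\rangle\mapsto|f(x,b)+r\rangle$.
2. After the noise, remove $r$, measure the parity checks, and correct up to $s$ bit flips with $X$ operators.
3. Decode the data and the probe, without measuring either.

**Lemma 2 (Probe cycle).** *A probe cycle is within $O(p^{s+1}+p\delta^2)$ in diamond norm of the following ideal cycle. It acts as the identity on the data, preserves the probe populations, and multiplies the probe coherence $|0\rangle\langle1|$ by*

$$\zeta=1-2c|w|^2+2i\,(c\,a_xa_y+g\,a_z), \tag{9}$$

*with all parameters taken at qubit $i$.*

The probe thus gains a phase of first order in $\delta$, while the disturbance to the data is of second order.

A quarter turn of the frame about $x$ replaces $(a_y,a_z)$ by $(a_z,-a_y)$. Writing $\zeta'$ for the multiplier in that frame, Eq. (9) gives

$$\operatorname{Im}\zeta+i\operatorname{Im}\zeta'=2(c\,a_x-ig)\,w . \tag{10}$$

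The two phases therefore determine the full misalignment.

### B. Refining the axis

We use a doubling schedule, as in robust phase estimation [23]. Given the current bound $\delta$, set $m=\lceil1/(Lp\delta)\rceil$. A *run* prepares the probe in $|+\rangle$, performs $m$ probe cycles, and measures $-Y$ on the probe. With ideal cycles the mean outcome is $\operatorname{Im}\zeta^m$. Since $|\zeta-1|=O(p\delta)$,

$$\operatorname{Im}\zeta^m=m\operatorname{Im}\zeta+O(L^{-2}).$$

Perform $L^6$ runs in each of the two frames, and let $y,y'$ be the sample means. By Hoeffding's inequality, each is within $L^{-2}$ of its expectation except with probability $2e^{-L^2/2}$. Equations (8) and (10), with $mc=\Omega(1/(L\delta))$, then give

$$\hat w:=\frac{y+iy'}{2m(\hat c-i\hat g)}=w+O(\delta/L). \tag{11}$$

The new estimate is $(\sqrt{1-|\hat w|^2},\operatorname{Re}\hat w,\operatorname{Im}\hat w)$. For small $p$ it lies within $\delta/2$ of the true axis. Doing this for all $n$ qubits halves $\delta$ in $O(L^5/(p\delta))$ cycles.

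Stage B applies this step at $\delta_j=2^{-j}L\sqrt p$ and stops at the first $J$ with $\delta_J\le p^{s-1/2}/L$. It lasts $O(L^6p^{-s-1/2})$ cycles. By Lemma 2 its cost is

$$\sum_{j<J}O\!\left(L^5\Big(\frac{p^s}{\delta_j}+\delta_j\Big)\right)+O(Le^{-L^2/2})=O(\sqrt p\,L^6), \tag{12}$$

because both sums are geometric. A code that corrects only $s$ flips has thus lasted long enough to calibrate one whose error rate may be as small as $p^{2s}$.

**Lemma 3 (Upper bound for axial noise).** *Suppose that $\hat c$ obeys Eq. (8) and $|\hat a-a|\le\delta_J$. Put $\eta=L^{-1/2}$ and $H=(1+2\eta)\,\mathrm{diag}(1,\hat c\,\hat a\hat a^T)+(4p\delta_J^2/\eta)I$. For small $p$,*

$$\chi\preceq H\preceq(1+O(\eta))\,\chi+O(p^{2s}L^{-3/2})\,I . \tag{13}$$

### C. Limits of classical feedback

Call a controller *classical* if, in every cycle, it encodes the bare logical qubit and then decodes it by an instrument that returns only this qubit and a classical outcome. The encoder and instrument may depend arbitrarily on earlier outcomes.

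To count failures, we conjugate each cycle by a uniformly random logical Pauli operator that is hidden from the controller. Each cycle then yields an outcome and a logical Pauli error. The lifetime is the first cycle in which that error is not the identity. This class includes the scheme of [8] and its variants with re-encoding. It excludes any use of coherence between cycles.

**Theorem 2 (Classical feedback loses a power of $p$).** *Let $k=1$, $n=2t+1\ge3$ and $p\le1/2$. Let every $\mathcal N_i$ be conjugation by $A_\theta=Z\cos\theta+X\sin\theta$, with $\theta$ uniform on the circle. Every classical controller has median lifetime at most $C_np^{-t}$, where $C_n$ depends only on $n$.*

The proof is in the Appendix. For the same noise and odd $n\ge15$, Theorem 1 gives a lifetime of order $p^{-(t+1)}$.

## V. Multi-parameter estimation

Stage A applies to every type of noise. It obtains the process matrix from the syndrome register of a pure code, following Mohseni and Lidar [24] and Omkar, Srikanth and Banerjee [25].

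Place the pure distance-5 code on $n'$ qubits that include qubit $i$. As $u\in\{0,1,2,3\}^{n'}$ ranges over strings of weight at most two, the Pauli operators $\sigma_u$ map the code space to mutually orthogonal subspaces. There is therefore a decoder that acts coherently as

$$\sigma_u|\bar\psi\rangle\mapsto|\psi\rangle\otimes|u\rangle .$$

When at most two qubits are hit, it returns the data exactly. It also writes the Pauli coefficients of the Kraus operator on each qubit into that qubit's four-dimensional register.

More than two hits occur with probability $O(p^3)$. The cycle is consequently within $O(p^3)$ of an ideal cycle that leaves the data alone and supplies one copy of the state $\chi_i$. The controller measures this copy before the next cycle.

### A. Relative-error tomography

Small eigenvalues of $\chi_i$ matter for the logical error rate, so an estimate in norm is insufficient. Adaptive measurements are known to resolve them [26, 27]. We use the following version of that idea.

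**Lemma 4 (Upper bound from single copies).** *From $O(L^5/p^2)$ copies of a $4\times4$ density matrix $\chi$, measured one at a time, one can compute Hermitian matrices $\tilde\chi$ and $H$ such that*

$$\|\tilde\chi-\chi\|\le p/L,\qquad\chi\preceq H\preceq(1+3/L)\,\chi+3p^2I, \tag{14}$$

*except with probability $32Le^{-L^2/96}$, provided $L\ge15$.*

Stage A applies Lemma 4 to each qubit in turn. Its cost is $O(pL^5)$.

Let $B$ be the real part of the lower $3\times3$ block of $H$. For planar or full noise, Eq. (3) shows that the second largest eigenvalue of $B$ is $\Omega(p)$. For axial noise,

$$c\,aa^T\preceq B\preceq(1+3/L)\,c\,aa^T+3p^2I,$$

so that eigenvalue is at most $3p^2$. The controller enters stage B exactly when it is at most $3p^2$ on every qubit. For small $p$ this decision is correct.

In the axial case, let $\hat a$ be a top unit eigenvector of $B$, whose eigenvalue is at least $c$. Every unit vector $v\perp a$ satisfies $c\,(v\cdot\hat a)^2\le v^TBv\le3p^2$. Choosing the sign of $a$ to agree with $\hat a$, we get $|\hat a-a|=O(\sqrt p)$. Finally, set

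$$\hat c=1-\tilde\chi_{00},\qquad\hat g=\operatorname{Im}\sum_{\mu=1}^3\hat a_\mu\tilde\chi_{\mu0}.$$

Equations (7) and (14) now give Eq. (8).

## VI. Code performance

**Proof of Theorem 1.** Stages A and B have total cost $O(\sqrt p\,L^6)$. They provide matrices $H_i$ that satisfy Eq. (13) for axial noise and Eq. (14) otherwise.

In stage C the controller chooses a code $\hat{\mathcal C}$ minimizing the loss under $\mathcal M=\bigotimes_i\mathcal M_{H_i}$. It conjugates each cycle by a fresh random logical Pauli operator. Each cycle is then a Pauli channel with error probability $\ell_{\hat{\mathcal C}}(\Lambda)$, so $T$ cycles add at most $T\ell_{\hat{\mathcal C}}(\Lambda)$ to the infidelity. Since $H_i\succeq\chi_i$, every code $\mathcal C$ satisfies

$$\ell_{\hat{\mathcal C}}(\Lambda)\le\ell_{\hat{\mathcal C}}(\mathcal M)\le\ell_{\mathcal C}(\mathcal M). \tag{15}$$

It remains to choose $\mathcal C$ so that the right side is at most $\Gamma\epsilon^*$.

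*Axial noise.* Take $\mathcal C$ optimal for $\Lambda$, insert Eq. (13), and expand the tensor product. The leading term contributes $(1+o(1))\epsilon^*$. Because $\mathcal M_I$ is four times a channel, the other terms contribute $O(p^{2s}L^{-3/2})$. This is $o(\epsilon^*)$ by Lemma 1 and $t+1\le2s$.

*Full noise.* Equation (3) gives $3p^2I\preceq O(p)\chi_i$, so $H_i\preceq(1+o(1))\chi_i$. A code optimal for $\Lambda$ again gives $(1+o(1))\epsilon^*$.

*Planar noise.* Choose local frames in which $V_i=\mathrm{span}\{I,X,Z\}$. Equations (3) and (14) give

$$H_i\preceq O(1)\,\mathrm{diag}(1,p,p^2,p).$$

Define the *order* of a Pauli string by counting each $X$ or $Z$ once and each $Y$ twice, as is done for amplitude damping codes [28]. The order is subadditive under multiplication, and a string of order $j$ has weight $O(p^j)$ in the bound above.

Any string of order at most $2t$ is, up to phase, a product of two strings over $\{I,X,Z\}$, each acting on at most $t$ qubits. To see this, split each $Y$ into $X$ and $Z$ and divide the other sites evenly.

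A subspace that corrects $t$ errors from the $V_i$ therefore satisfies the Knill–Laflamme conditions for all strings of order at most $t$. With the corresponding recovery, only strings of higher order contribute to the loss. Thus $\ell_{\mathcal C}(\mathcal M)=O(p^{t+1})=O(\epsilon^*)$. ∎

Table I compares lifetimes. Our entries are inverse error rates after calibration, which succeeds with probability $1-o(1)$.

| Noise | $(n,k)$ | Rotated code of [8] | Theorem 1 |
|---|---|---|---|
| Dephasing | $(15,1)$ | order $p^{-4}$ | $(1-o(1))\,p^{-8}/6435$ |
| Dephasing | $(31,6)$ | order $p^{-4}$, from $d_X=7$ | $(1-o(1))/\epsilon^*=\Omega(p^{-8})$ |
| Full | $(15,1)$ | order $p^{-2}$ | $(1-o(1))/\epsilon^*=\Omega(p^{-3})$ |

**Table I.** The second row uses the $[31,6,15]$ BCH code [11] to bound $\epsilon^*$. In the third row a fixed distance-5 code already gives $p^{-3}$, and the new statement is the optimal leading constant. In the first row, Theorem 2 limits every classical controller to $O(p^{-7})$.

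For 15 dephasing qubits, no optimization is needed in stage C. The data pass from the $[[11,1,5]]$ code to the probe code with $s=4$. After $O(L^6p^{-9/2})$ cycles they move to the repetition code aligned with the estimated axes. Applying Lemma 3 to that code gives the error rate $(6435+o(1))p^8$.

## VII. Discussion

For axial and full noise, ignorance of the channel costs only a vanishing, one-time loss of fidelity. This holds for general unital channels of those types, for generic non-unital channels, and with different parameters on every qubit. For dephasing, the decisive resource is one extra logical qubit that stays coherent across cycles.

The results are asymptotic. We have not optimized the logarithmic factors and make no claim about the value of $p$ at which the gains begin. The bounds are not uniform as a channel approaches one of a different type. We assume error-free re-encoding, and for general noise stage C involves an optimization whose classical cost we do not bound.

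Three cases remain open. For planar noise we match the optimal exponent but not necessarily its constant. Non-unital channels of deficient rank, such as amplitude damping, can fall outside Definition 2. Finally, unlike [8], we treat only static noise. Repeating the refinement step at a fixed $\delta$ is a natural way to follow a moving axis, but the optimal lifetime under drift is not determined here.

## Appendix

**Proof of Lemma 1 (Optimal error rate).** Choose local frames with $Z\in V_i$, and write $Z^u=\bigotimes_iZ^{u_i}$. A uniformly random $Z^u$ dephases all qubits completely. The resulting logical channel is entanglement breaking and has fidelity at most $2^{-k}$. Thus every code obeys

$$2^{-n}\sum_{u\in\{0,1\}^n}\big(1-\ell_{\mathcal C}(Z^u)\big)\le2^{-k}. \tag{A1}$$

All summands are nonnegative, and a corrected $Z^u$ contributes one. This proves the bound on $t$, and in particular $t<n$.

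Let $e_j(\mathcal C)$ be the sum of the losses under $\bigotimes_{i\in S}\mathcal N_i$ over all $|S|=j$. Then

$$\ell_{\mathcal C}(\Lambda)=\sum_jp^j(1-p)^{n-j}e_j(\mathcal C).$$

The $e_j$ are nonnegative and continuous on the compact set of codes. The codes with $e_0=\dots=e_t=0$ are exactly those in the definition of $t$. Let $C_*$ be the minimum of $e_{t+1}$ over them. It is positive by maximality of $t$, and a minimizer gives $\epsilon^*\le C_*p^{t+1}+O(p^{t+2})$.

Optimal codes therefore have $e_j=O(p)$ for $j\le t$. Every limit point as $p\to0$ has $e_0=\dots=e_t=0$, and so has $e_{t+1}\ge C_*$. This gives the matching lower bound.

In the dephasing case, the repetition code attains the largest allowed value $t=(n-1)/2$. For any code attaining it, the strings with $|u|\le t$ saturate Eq. (A1). Hence $\ell_{\mathcal C}(Z^u)=1$ whenever $|u|>t$, and $C_*=\binom n{t+1}$. ∎

**Proof of Lemma 2 (Probe cycle).** Split each single-qubit Kraus operator into diagonal and off-diagonal parts, $K=K^d+K^o$. For a single-qubit channel define

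$$\mathcal G(\rho)=\sum_K\big(K^d\rho K^{d\dagger}+XK^o\rho K^{o\dagger}X\big).$$

This is a channel, and it depends linearly on the original one.

If at most $s$ qubits are hit, the parity checks identify exactly which qubits received off-diagonal parts. Noise followed by correction then acts as the tensor product of the maps $\mathcal G$. More than $s$ hits have probability $O(p^{s+1})$. Up to that error, we may therefore use $\bigotimes_j\mathcal G_j$, with $\mathcal G_j$ formed from $\Lambda_j$.

For $K=\alpha I+\beta\,a\cdot\vec\sigma$ we have $K^d=\alpha I+\beta a_zZ$ and $XK^o=\beta(a_xI+ia_yZ)$. Both are diagonal. So $\mathcal G_j$ preserves populations and multiplies $|0\rangle\langle1|$ by

$$\sum_\mu(\alpha_\mu+\beta_\mu a_z)\overline{(\alpha_\mu-\beta_\mu a_z)}+c\,(a_x+ia_y)^2=1-c-ca_z^2+2iga_z+c\,(a_x+ia_y)^2 .$$

Since $|a|=1$, this is the number $\zeta_j$ of Eq. (9).

A shift $r_j=1$ replaces $\zeta_j$ by its conjugate. For $j\ne i$, averaging over $r_j$ leaves the multiplier $1-2c_j|w_j|^2$. This describes a phase flip of probability at most $p\delta^2$, so omitting these maps costs $O(p\delta^2)$. The remaining map $\mathcal G_i$ acts only on the probe, because the $i$th encoded bit is $b$. ∎

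**Proof of Lemma 3 (Upper bound for axial noise).** Put $D=\mathrm{diag}(1,\hat c\,aa^T)$, which has the same range as $\chi$. On that range,

$$D^{-1/2}\chi D^{-1/2}=\begin{pmatrix}1-c&-ig/\sqrt{\hat c}\\ ig/\sqrt{\hat c}&c/\hat c\end{pmatrix}=I+O(1/L).$$

Thus $\chi$ lies between $(1\pm O(1/L))D$.

The inequality $|x+y|^2\le(1+\eta)|x|^2+(1+1/\eta)|y|^2$ gives

$$aa^T\preceq(1+\eta)\,\hat a\hat a^T+(1+1/\eta)\,\delta_J^2I,$$

and likewise with $a$ and $\hat a$ exchanged. For small $p$ we have $\hat c\le2p$, and $1/L=\eta^2$. Combining these bounds yields

$$\chi\preceq H\preceq(1+O(\eta))\chi+O(p\delta_J^2/\eta)I.$$

Finally, $p\delta_J^2/\eta\le p^{2s}L^{-3/2}$. ∎

**Proof of Lemma 4 (Upper bound from single copies).** We first describe one pass. Suppose a known $G\succeq\chi$ has eigenvectors $|\mu\rangle$ and eigenvalues $h_\mu\ge h>0$. Measure each of the 16 observables

$$|\mu\rangle\langle\mu|,\qquad|\mu\rangle\langle\nu|+|\nu\rangle\langle\mu|,\qquad i|\mu\rangle\langle\nu|-i|\nu\rangle\langle\mu|\qquad(\mu<\nu)$$

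on $N$ copies, and assemble the sample means into a Hermitian estimate $\tilde\chi$.

The outcomes lie in $\{0,\pm1\}$ and have variance at most $v=h_\mu+h_\nu$, where $\nu=\mu$ for the diagonal observables. Let $0<\xi\le1$ and $\Delta=\xi\sqrt{h_\mu h_\nu}/4\le v/8$. By Bernstein's inequality, a sample mean is off by more than $\Delta$ with probability at most

$$2\exp\!\Big(-\frac{N\Delta^2}{2v+4\Delta/3}\Big)\le2e^{-N\xi^2h/96}.$$

If no mean is off by this much, every entry of $G^{-1/2}(\tilde\chi-\chi)G^{-1/2}$ has modulus at most $\xi/4$. Hence, except with probability $32e^{-N\xi^2h/96}$,

$$-\xi G\preceq\tilde\chi-\chi\preceq\xi G. \tag{A2}$$

Take $N=\lceil L^4/p^2\rceil$ and $G_0=I$. Perform $L$ passes, updating by $G_{j+1}=\tilde\chi_j+G_j/L+p^2I$.

In the first pass $h=1$, and Eq. (A2) with $\xi=p/L$ gives the norm estimate in Eq. (14). In later passes we use $h=p^2$ and $\xi=1/L$. In both cases $N\xi^2h\ge L^2$. As long as the passes succeed,

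$$\chi+p^2I\preceq G_{j+1}\preceq\chi+p^2I+(2/L)\,G_j ,$$

which also supplies the hypothesis of the next pass. Iterating gives

$$G_L\preceq(1-2/L)^{-1}(\chi+p^2I)+(2/L)^LI .$$

For $L\ge15$ we have $(2/L)^L\le p^2$ and $(1-2/L)^{-1}\le1+3/L$. So $H=G_L$ satisfies Eq. (14). A union bound over the passes completes the proof. ∎

**Lemma 5 (One code cannot serve two axes).** *In the setting of Theorem 2, let $\ell_{\mathcal C}(\theta)$ be the loss at angle $\theta$. There is $\gamma_n>0$ such that, for every code and all $\theta,\delta$,*

$$\ell_{\mathcal C}(\theta)+\ell_{\mathcal C}(\theta+\delta)\ge\gamma_n\min\{p^t,\ p\sin^2\delta\}.$$

**Proof.** We first show that no code corrects both $X_1$ and all $Z^u$ with $|u|\le t$. Suppose a rank-two projector $P$ satisfies the Knill–Laflamme conditions for these errors. Then $PZ^vP\propto P$ for every $v\ne1^n$.

Let $W$ be the traceless part of $PZ^{\otimes n}P$ on the code space, with eigenvalues $\pm\lambda$, $\lambda\ge0$. Expanding a basis projector in the $Z^v$ gives

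$$P|x\rangle\langle x|P=\beta_xP+(-1)^{|x|}2^{-n}W$$

for some real $\beta_x$. The left side is positive semidefinite of rank at most one, so $\beta_x=2^{-n}\lambda$. Summing over $x$ gives $\lambda=1$. Fourier inversion now shows that $PZ^vP=0$ for $0<|v|<n$, and that $PZ^{\otimes n}P=W$ is unitary on the code space. In particular, $Z^{\otimes n}$ commutes with $P$.

The ranges of the $2^{n-1}$ operators $Z^uP$ with $|u|\le t$ are therefore mutually orthogonal and fill the Hilbert space. For these $u$ we also have $PZ^uX_1P=\alpha_uP$. Conjugation by $Z^{\otimes n}$ negates the left side and fixes the right, so $\alpha_u=0$. The range of $X_1P$ is then orthogonal to the whole space, a contradiction.

By compactness there is $\gamma>0$ such that every code has either $\ell_{\mathcal C}(Z^u)\ge\gamma$ for some $|u|\le t$, or $\ell_{\mathcal C}(X_1)\ge\gamma$. Absorbing a rotation into the code, we may take $\theta=0$.

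In the first case, $\ell_{\mathcal C}(0)\ge2^{-n}p^t\gamma$. In the second, use $X\sin\delta=A_\delta-Z\cos\delta$ on qubit 1. The seminorm property bounds the sum of the losses of $A_\delta$ and $Z$ on that qubit below by $\tfrac12\gamma\sin^2\delta$. Hence

$$\ell_{\mathcal C}(0)+\ell_{\mathcal C}(\delta)\ge2^{-n-1}\gamma\,p\sin^2\delta .$$

Take $\gamma_n=2^{-n-1}\gamma$. ∎

**Proof of Theorem 2.** A *history* lists the outcomes and logical Pauli errors of all cycles so far. Because of the twirl, the pair produced in one cycle has the distribution obtained by sending half of $\Phi$ through that cycle and making a Bell measurement.

The single-qubit noise has the isometric extension $\sqrt{1-p}\,I\otimes|0\rangle+\sqrt p\,A_\theta\otimes|1\rangle$. Changing $\theta$ by $\delta$ moves its $n$-fold tensor power by at most $n\sqrt p\,\delta$ in operator norm. Given any history, the two distributions for the next cycle therefore have Bhattacharyya coefficient at least $1-n^2p\delta^2/2$.

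For histories of length $T$ the coefficient is at least $1-Tn^2p\delta^2/2$, so their total variation distance is at most $n\delta\sqrt{Tp}$. For $T\ge p^{-t}$ choose $\delta=1/(4n\sqrt{Tp})$. This distance is then at most $1/4$, and

$$\min\{p^t,\ p\sin^2\delta\}\ge\frac1{32n^2T}.$$

Let $q_T$ be the probability of no logical error in the first $T$ cycles, averaged over $\theta$. Let $h$ range over error-free histories of length $T$, and let $\ell_h$ be the loss of the code chosen after $h$. Shift invariance of $\theta$ and Lemma 5 give

$$\begin{aligned}q_T-q_{T+1}&=\tfrac12\,\mathbb E_\theta\sum_h\big[\Pr\nolimits_\theta(h)\,\ell_h(\theta)+\Pr\nolimits_{\theta+\delta}(h)\,\ell_h(\theta+\delta)\big]\\&\ge\frac{\gamma_n}{64n^2T}\,\mathbb E_\theta\sum_h\min\{\Pr\nolimits_\theta(h),\Pr\nolimits_{\theta+\delta}(h)\}\\&\ge\frac{\gamma_n}{64n^2T}\Big(q_T-\frac14\Big).\end{aligned}$$

While $q_T\ge1/2$, each decrement is at least $\gamma_n/(256n^2T)$. The decrements sum to at most one. Summing the harmonic series from $\lceil p^{-t}\rceil$ shows that $q_T<1/2$ once $T\ge e^{256n^2/\gamma_n}\lceil p^{-t}\rceil$. ∎
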